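# A short proof of the logarithmic–linear dichotomy for information flow in interactive systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mestel proved that the min-entropy capacity of a deterministic interactive finite-state system grows either logarithmically or linearly with time, and that the case and the logarithmic rate can be computed in polynomial time. We give a short, self-contained proof. Its core is one induction that finds the exact growth exponent directly on a nondeterministic automaton. The induction cuts each observation at the point where it leaves a single longest loop.

## 1. The theorem

### The model

A *transducer* $\mathcal T$ has a set $Q$ of $N$ states, an initial state $q_0$, accepting states $F\subseteq Q$, and functions

$$\delta:Q\times\Sigma_A\times\Sigma_B\to Q,\qquad \sigma:Q\times\Sigma_A\times\Sigma_B\to\Gamma_A\times\Gamma_B .$$

The four alphabets are finite and nonempty. In a round that starts in state $q$, Alice inputs $a\in\Sigma_A$ and Bob inputs $b\in\Sigma_B$. Each receives their own component of $\sigma(q,a,b)$, and the state becomes $\delta(q,a,b)$. These are the synchronised deterministic finite-state transducers of [1].

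A player's *view* is the sequence of that player's input–output pairs so far. A *strategy* maps views to inputs. Bob's views are words over $\Lambda=\Sigma_B\times\Gamma_B$.

For a strategy $\beta$ of Bob, let $Y_n(\beta)$ be the set of his views of $n$-round plays from $q_0$ that end in $F$, as Alice's strategy varies. As in [1], the *min-entropy capacity* is

$$\mathcal L_n=\log W_n,\qquad\text{where}\quad W_n=\max_\beta |Y_n(\beta)|.$$

Logarithms are binary, and $\log 0=-\infty$.

**Theorem 1.** *Given $\mathcal T$, one can in polynomial time either determine that $W_n=0$ for all $n\ge N$ (which cannot happen if $F=Q$), or compute $k\in\{0,\dots,N-1\}\cup\{\infty\}$ with the following properties.*

*(a) If $F=Q$, then $\mathcal L_n=\Theta(n)$ when $k=\infty$, and $\mathcal L_n=k\log n+O(1)$ when $k<\infty$.*

*(b) For arbitrary $F$, the same estimates hold for $\overline{\mathcal L}_n=\max(\mathcal L_n,\dots,\mathcal L_{n+N-1})$.*

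This contains all three parts of the main theorem of [1]: the dichotomy, the polynomial-time test, and the polynomial-time computation of the integer $k$ with $\mathcal L_n\sim k\log n$. As in [1], $k=0$ means bounded capacity.

For general $F$, the asymptotics in [1] must be read in the limit-superior sense of the companion paper [2], from which they are imported. There, growth of order $k$ means $0<\limsup W_n/n^k<\infty$, exponential growth means $\limsup W_n/2^{\varepsilon n}>0$ for some $\varepsilon>0$, and finite languages are a separate case.

Such a convention is necessary. Suppose Bob is shown Alice's input bit in every round, and a play is accepted when its length is even or Alice has sent only zeros. Then $\mathcal L_n=n$ for even $n$ and $\mathcal L_n=0$ for odd $n$.

Part (b) implies the limit-superior statements. It gives the upper bounds at every large length, and the lower bounds at least once among any $N$ consecutive large lengths.

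### Previous work

The only earlier proof I know of is Mestel's. The paper [1] reduces the theorem to the growth of lexicographic antichains in a regular language. The paper [2] then solves that problem in three stages (numbered as in its arXiv version).

1. It proves the dichotomy using a Ramsey-style extraction of antichains, a bound for concatenations of languages, and induction on states (Lemmas 12–13, Theorem 16).
2. It finds the exact exponent for deterministic automata by classifying runs according to their loop-erased paths (Lemmas 21–24, Theorem 25).
3. It extends this to nondeterministic automata by proving that the formula for the exponent depends only on the language, and then determinising (Lemmas 26–27, Theorem 28).

The third stage is needed because Bob's automaton is nondeterministic even when $\mathcal T$ is deterministic. These results generalise earlier work on counting the words of a regular language [3, 4, 5].

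### What is new

The new ingredient is the proof of Lemma 4, which replaces the upper-bound arguments of stages 1 and 2 and all of stage 3.

Induction by deleting the start state appears in [4, Lemma 4] and [2, Theorem 16]. There each run is cut at its last visit to that state. Counting these cuts costs a factor $n$ for every deleted state, so the exact exponent is lost. We instead compare all the words with one longest loop. A factor $n$ is then paid only when the exponent drops. No determinisation, loop erasure or language-invariance argument is needed.

In addition, one inequality (Lemma 3) gives both the polynomial and the exponential lower bound. This removes the Ramsey-style argument.

The reduction to antichains, the loop pattern that defines the exponent, the pumped words in Lemma 3, and the use of a product automaton are adapted from [1, 2]. Everything needed is proved below, and no outside result is used.

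## 2. Strategies and forks

Two letters $(b,c),(b',c')\in\Lambda$ *fork* if $b=b'$ and $c\ne c'$. Two words *fork*, written $u\perp v$, if

$$u=w\lambda u',\qquad v=w\mu v'$$

for some words $w,u',v'$ and forking letters $\lambda,\mu$. In other words, their first difference is in an output. A word never forks with one of its prefixes, and:

- **(F1)** If $u\perp v$, then $ux\perp vy$ for all words $x,y$.
- **(F2)** $wu\perp wv$ if and only if $u\perp v$.

An *antichain* is a set of words in which any two distinct words fork. By (F1) and (F2), if $X$ and $Y$ are antichains, then their concatenation $XY$ is an antichain of size $|X||Y|$.

*Bob's automaton* has state set $Q$. For each $q,a,b$ it has an edge from $q$ to $\delta(q,a,b)$ labelled $(b,c)$, where $c$ is Bob's component of $\sigma(q,a,b)$. A word is *accepted* if it labels a path from $q_0$ to $F$. Throughout, paths may be empty and may repeat states.

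**Lemma 2.** *$W_n$ is the largest size of an antichain of accepted words of length $n$.*

*Proof.* The words of $Y_n(\beta)$ are accepted. If two distinct ones have longest common prefix $w$, both continue with the input $\beta(w)$, so they fork.

Conversely, let $X$ be an antichain of accepted words of length $n$. Put $\beta(w)=b$ whenever some $w(b,c)$ is a prefix of a word of $X$, and define $\beta$ arbitrarily elsewhere. This is consistent because no two words of $X$ first differ in an input. Given $x\in X$, let Alice play, in order, her inputs along an accepting path for $x$. Against $\beta$, the play follows that path. Hence $X\subseteq Y_n(\beta)$. ∎

## 3. Counting antichains

In this section $G$ is any directed graph with at most $N$ states and with $E$ edges, each labelled by a letter of $\Lambda$. We assume that every state is reachable from $q_0$. Accepting states play no role. Write $p\xrightarrow{w}q$ if $w$ labels a path from $p$ to $q$.

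Let $V_n$ be the largest size of an antichain of words of length **at most** $n$ that label paths from $q_0$. Then $V_n$ is nondecreasing. Also $1\le V_n\le|\Lambda|^n$, since padding the words of an antichain to length $n$ keeps them distinct.

Write $p\Rightarrow q$ if there are a state $s$ and words $t,u,v$ with

$$p\xrightarrow{t}s\xrightarrow{u}s\xrightarrow{v}q\qquad\text{and}\qquad u\perp v. \tag{1}$$

Informally, Alice can choose when to leave the loop $u$, and Bob can see when she does.

The *rank* $r(p)$ is the supremum of the lengths $j\ge0$ of chains $p=p_0\Rightarrow p_1\Rightarrow\dots\Rightarrow p_j$, with repeated states allowed. Put

$$k=r(q_0).$$

**Lemma 3 (lower bound).** *There is a constant $K\ge1$ such that $V_{Kmj}\ge m^j$ for all integers $m\ge1$ and $0\le j\le k$.*

*Proof.* For each pair $p\Rightarrow q$, fix words $t,u,v$ as in (1). Let $K$ be a positive integer that bounds all the lengths $|tuv|$. The $m$ words

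$$tu^iv\qquad(0\le i<m)$$

label paths from $p$ to $q$ and have length at most $Km$. They form an antichain: for $i<i'$, cancelling the common prefix $tu^i$ leaves $v$ and a word beginning with $u$, and these fork. Now concatenate these antichains along a chain of length $j$ from $q_0$. ∎

**Lemma 4 (upper bound).** *If $k<\infty$, then $V_n\le(2E+1)^N n^k$ for all $n\ge1$.*

*Proof.* Rank never increases along a path, because if $p$ reaches $p'$ and $p'\Rightarrow q$, then $p\Rightarrow q$. So all ranks are finite, and $p\Rightarrow q$ implies $r(q)\le r(p)-1$.

Fix $n\ge1$ and put $C=2E+1$. The lemma follows from this claim, applied to $p=q_0$ and the set of all states.

> **Claim.** Let $S$ be a set of states and let $p\in S$. Let $X$ be an antichain of words of length at most $n$, each labelling a path from $p$ that stays in $S$. Then $|X|\le C^{|S|}n^{r(p)}$.

We use induction on $|S|$. The claim is vacuous when $S$ is empty. Assume $X\neq\emptyset$, and fix such a path for each word of $X$.

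Among all prefixes of words of $X$, choose a **longest** word $u$ with $p\xrightarrow{u}p$. The empty word qualifies, so $u$ exists. Say $u$ is a prefix of $x^*\in X$.

No word of $X$ other than $x^*$ can be a prefix of $u$. Write each $x\in X$ that is not a prefix of $u$ as

$$x=y\lambda z,$$

where $y$ is the longest common prefix of $x$ and $u$, and $\lambda$ is a letter. Let $e$ be the edge on which the path of $x$ reads this $\lambda$, and let $q$ be the state that $e$ enters. There are two cases.

1. **$y=u$.** Then $r(q)\le r(p)$. From $q$ onwards the path avoids $p$, since a visit to $p$ would contradict the maximality of $u$.

2. **$y$ is one of the at most $n$ proper prefixes of $u$.** Then $x$ and $x^*$ first differ just after $y$, at a position inside $u$. They fork, so $u\perp y\lambda$. Since $p\xrightarrow{u}p\xrightarrow{y\lambda}q$, we have $p\Rightarrow q$, and so $r(q)\le r(p)-1$. From $q$ onwards the path again avoids $p$, since rank never increases.

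Group these words by the pair $(y,e)$, which determines $\lambda$ and $q$. Within a group, the suffixes $z$ form an antichain by (F2), and they label paths from $q$ that stay in $S\setminus\{p\}$. By induction, the group has at most $C^{|S|-1}n^{r(q)}$ words.

There are at most $E$ groups in case 1 and at most $nE$ groups in case 2. Therefore

$$|X|\;\le\;1+E\cdot C^{|S|-1}n^{r(p)}+nE\cdot C^{|S|-1}n^{r(p)-1}\;\le\;C^{|S|}n^{r(p)}.\qquad ∎$$

The two lemmas determine the growth of $V_n$.

- If $k=\infty$, take $m=2$ and $j=\lfloor n/(2K)\rfloor$ in Lemma 3. This gives $2^{\lfloor n/(2K)\rfloor}\le V_n\le|\Lambda|^n$.
- If $0<k<\infty$, take $j=k$ and $m=\lfloor n/(Kk)\rfloor$ for $n\ge Kk$. With Lemma 4, this gives $V_n=\Theta(n^k)$.
- If $k=0$, then $1\le V_n\le(2E+1)^N$.

Thus

$$\log V_n=\begin{cases}\Theta(n)&\text{if }k=\infty,\\ k\log n+O(1)&\text{if }k<\infty.\end{cases}\tag{2}$$

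**Lemma 5 (algorithm).** *We have $k\in\{0,\dots,N-1\}\cup\{\infty\}$, and $k$ can be computed in polynomial time.*

*Proof.* Form the *pair graph* on ordered pairs of states. It has an edge $(s_1,s_2)\to(s_1',s_2')$ whenever $G$ has edges $s_1\to s_1'$ and $s_2\to s_2'$ with the same label.

Writing $u=w\lambda u'$ and $v=w\mu v'$ in (1), we see that $p\Rightarrow q$ holds exactly when there are a state $s$ and edges $s_1\xrightarrow{\lambda}s_1'$ and $s_2\xrightarrow{\mu}s_2'$ with forking labels such that:

- $(s,s)$ reaches $(s_1,s_2)$ in the pair graph; and
- in $G$, $p$ reaches $s$, $s_1'$ reaches $s$, and $s_2'$ reaches $q$.

There are at most $NE^2$ choices to test for each pair $p,q$. So graph search computes $\Rightarrow$ in polynomial time.

Put $R_0=\{q_0\}$ and $R_{j+1}=\{q: p\Rightarrow q\text{ for some }p\in R_j\}$. A chain of length $N$ repeats a state, and repeating the part in between gives arbitrarily long chains. So $k=\infty$ if $R_N\ne\emptyset$. Otherwise $k$ is the largest $j<N$ with $R_j\neq\emptyset$. ∎

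## 4. Proof of Theorem 1

It remains to pass from $V_n$ to accepted words of length exactly $n$.

Call a state of Bob's automaton *live* if it can reach a nonempty cycle from which $F$ can be reached. Graph search finds the live states. Three facts follow directly from the definition:

- every predecessor of a live state is live;
- every live state has a live successor;
- a state with a path of length at least $N$ to $F$ is live.

If $F=Q$, then every state is live, since every state has an outgoing edge.

If $q_0$ is not live, then $W_n=0$ for all $n\ge N$. Otherwise let $G$ be the subgraph induced by the live states reachable from $q_0$. Every path from $q_0$ to a live state lies in $G$. Compute $k$ for this graph by Lemma 5. We compare $V_n$ with $W_n$ using Lemma 2.

*Extending words.* Take an antichain of size $V_n$ as in Section 3. Extend the path of each word inside $G$ to length exactly $n$. Then extend it in Bob's automaton by a shortest path to $F$, which has fewer than $N$ edges. By (F1), the resulting accepted words form an antichain of the same size. Sorting them by length gives

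$$V_n\le W_n+\dots+W_{n+N-1}. \tag{3}$$

If $F=Q$, the second extension is empty, so $V_n\le W_n$.

*Truncating words.* Let $n\ge N$, and take an antichain of $W_n$ accepted words of length $n$. Delete the last $N$ letters of each word. The remaining prefixes label paths from $q_0$ to live states, and hence paths in $G$. Two distinct prefixes have the same first difference as the words they came from, so they fork. Each prefix comes from at most $|\Lambda|^N$ words. Hence

$$W_n\le|\Lambda|^N V_n. \tag{4}$$

If $F=Q$, we have shown that $\mathcal L_n=\log V_n+O(1)$, so (2) gives part (a). For arbitrary $F$ and $n\ge N$, inequalities (3) and (4) give

$$\log V_n-\log N\;\le\;\overline{\mathcal L}_n\;\le\;\log V_{n+N}+N\log|\Lambda|,$$

so (2) gives part (b). ∎

## 5. Remarks

**An example.** In the scheduler of [1], Bob sees three letters: $g$ (request granted), $d$ (request denied) and $i$ (no request). Only $g$ and $d$ fork. The states $q_0,q_1,q_2$ have self-loops labelled $\{g,i\}$, $\{d,i\}$ and $\{g,i\}$ respectively. The other edges are $q_0\to q_1$, labelled $d$ or $i$, and $q_1\to q_2$, labelled $g$ or $i$. Thus $q_0\Rightarrow q_1\Rightarrow q_2$. No state has two forking loops, so every $\Rightarrow$ step increases the index of the state. Hence $k=2$ and $\mathcal L_n=2\log n+O(1)$.

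**Widths of regular languages.** The estimates for antichains in Sections 3 and 4 apply to any nondeterministic finite automaton. They use only that forking of letters is a symmetric, irreflexive relation. Taking this relation to be incomparability in a partially ordered alphabet proves the dichotomy and both algorithms for regular languages in [2]. Taking it to be inequality gives the classical statements about the number of accepted words.

**The meaning of $\mathcal L_n$.** We took the definition of $\mathcal L_n$ from [1]. Its interpretation comes from Smith's counting argument [6], which we recall for completeness. Let $F=Q$. Suppose Alice's possibly random strategy depends on a discrete secret $Z$, while Bob plays $\beta$ and sees $Y$. His best probability of guessing $Z$ is

$$\sum_{y\in Y_n(\beta)}\max_z\Pr[Z=z,\,Y=y]\;\le\;|Y_n(\beta)|\,\max_z\Pr[Z=z].$$

Equality holds when $Z$ is uniform on $Y_n(\beta)$ and Alice produces the view $Z$. Private coins do not help Bob, since we may condition on them. So $W_n$ is exactly the largest factor by which $n$ rounds can raise his chance of guessing a secret.
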